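\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\operatorname{wt}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Finiteness and undecidability]{Finiteness and undecidability for generalisations of Schur's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all classes of coloured partitions with bounded multiplicities which are defined by difference conditions, or more generally by a finite automaton. We prove that if the weighted words generating function of such a class is a convergent infinite product, then this product is given by finitely many congruence conditions. We deduce a converse to the method of weighted words: the dilations which give an identity of Schur type form a locally finite union of families with free parameters. When there is one parameter, either every dilation gives an identity or only finitely many do. This is an analogue of the theorem of Lehmer and Alder for arbitrary difference conditions. We also prove that no algorithm decides whether given difference conditions satisfy Alder's inequality with respect to Schur's partition function.
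\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n=\lambda_1+\cdots+\lambda_m$ with integers $\lambda_1\geq\cdots\geq\lambda_m\geq1$, called its parts. One of the model identities of the subject is due to Schur~\cite{Schur}.

\begin{theorem}[Schur]
Let $A(n)$ count the partitions of $n$ into distinct parts not divisible by $3$. Then $A(n)$ also counts the partitions of $n$ such that $\lambda_i-\lambda_{i+1}\geq3$, the inequality being strict when $3$ divides $\lambda_i$.
\end{theorem}

Andrews~\cite{And68,And69} placed this theorem in two infinite hierarchies. Alladi and Gordon~\cite{AG} derived it from an identity on coloured partitions with free parameters by a substitution of powers of $q$, called a dilation. This is the method of weighted words. Corteel and Lovejoy~\cite{CL} did the same for Andrews' hierarchies, and Dousse~\cite{Dousse} extended their result to overpartitions. We shall use the former result in the form given in \cite[Theorem 1.5]{Dousse}. As usual, $(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$.

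\begin{theorem}[Corteel--Lovejoy]\label{th:CL}
Let $S$ be a finite set of integers, and call its non-empty subsets colours. Put $\delta(c,c')=1$ if $\max c<\min c'$, and $\delta(c,c')=0$ otherwise. Give the weight $q^\lambda\prod_{a\in c}u_a$ to a part $\lambda\geq0$ of colour $c$. Then the sequences of parts $\lambda_1,\dots,\lambda_m$, of colours $c_1,\dots,c_m$, such that
$$\lambda_i-\lambda_{i+1}\geq|c_{i+1}|+\delta(c_i,c_{i+1})$$
have generating function $\prod_{a\in S}(-u_a;q)_\infty$.
\end{theorem}

Each of these results treats particular difference conditions. Behind them lies the problem, discussed by Andrews in~\cite{And74}, of understanding which difference conditions lead to an identity. The classical result in this direction concerns a constant difference~\cite{Lehmer,Alder}.

\begin{theorem}[Lehmer, Alder]\label{th:LA}
Let $d\geq2$ and $m\geq1$. Suppose that the partitions whose parts are at least $m$ and differ by at least $d$ are equinumerous with the partitions into parts from some set. Then $d=2$ and $m\leq2$.
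\end{theorem}

For $m=1$ an inequality survives: these partitions are at least as numerous as those into parts congruent to $\pm1$ modulo $d+3$. For $d=3$, the latter are counted by $A(n)$. This was Alder's conjecture, and its proof was completed by Yee~\cite{Yee} and by Alfes, Jameson and Lemke Oliver~\cite{AJL}.

In this paper we consider both identities and inequalities for arbitrary difference conditions. We describe these by automata, in the spirit of Andrews' linked partition ideals~\cite{And74} and of Takigiku and Tsuchioka~\cite{TT}; see also Bartholdi~\cite{Bar}.

Let $\N=\{0,1,2,\dots\}$ and $r\geq1$. Consider a finite alphabet with one distinguished letter, the blank. Every other letter $b$ has a number of parts $p(b)\geq1$ and a weight $\wt(b)\in\N^r\setminus\{0\}$. Both are zero for the blank. We regard a word $\lambda=b_1\cdots b_l$ which does not end with a blank as a coloured partition, in which $b_n$ describes the parts equal to $n$. Thus
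$$|\lambda|=\sum_n n\,p(b_n),\qquad \wt(\lambda)=\sum_n\wt(b_n).$$
A \emph{regular class} is a set of such words which contains the empty word and is recognised by a finite automaton. Its generating function is
$$F(u,q)=\sum_\lambda u^{\wt(\lambda)}q^{|\lambda|},\qquad u=(u_1,\dots,u_r).$$
Minimal differences depending on colours and residues, conditions at a fixed distance, forbidden patterns and initial conditions all define regular classes, as long as the multiplicities are bounded. This covers the theorems of Rogers--Ramanujan, Gordon, Schur, G\"ollnitz and Siladi\'c, the conditions of Kanade and Russell~\cite{KR}, and Theorem~\ref{th:CL} after the substitution $u_a\to u_aq$. One can always take $r=1$ and let $u$ count the parts.

There are unique integers $e_{\alpha,n}$ such that
\begin{equation}\label{euler}
F(u,q)=\prod_{\alpha,n}(1-u^\alpha q^n)^{-e_{\alpha,n}}.
\end{equation}
We say that $F$ is \emph{of product type} if $|e_{\alpha,n}|\leq e^{o(n)}$. We use the same words for a series $\prod_{n\geq1}(1-t^n)^{-e_n}$ in one variable. This requirement is weak. The generating function for partitions into parts, or distinct parts, from an arbitrary set has $|e_n|\leq1$. By contrast, we call $F$ a \emph{finite product} if it is a product of finitely many factors $(u^\alpha q^b;q^M)_\infty^{\pm1}$.

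Our first result says that the product side of a weighted words identity has to be given by congruence conditions.

\begin{theorem}\label{th:rigid}
If the generating function of a regular class is of product type, then it is a finite product.
\end{theorem}

Many identities, including those of Rogers and Ramanujan, hold only after a dilation. Let $\Omega$ be the set of $s\in\R^r$ such that $\alpha\cdot s+n>0$ for every monomial $u^\alpha q^n$ of $F-1$. A rational point $s=(a_1/N,\dots,a_r/N)$ of $\Omega$ defines the dilation
$$q\to t^N,\qquad u_1\to t^{a_1},\ \dots,\ u_r\to t^{a_r}.$$
Let $\cZ$ be the set of those $s$ for which the dilated series is of product type. This does not depend on the choice of the denominator $N$.

\begin{theorem}\label{th:families}
Consider a regular class and a compact set $\Gamma\subset\Omega$. Then $\cZ\cap\Gamma$ is covered by finitely many affine subspaces $V$ of $\R^r$ such that every rational point of $V\cap\Omega$ lies in $\cZ$. Unless $F$ is a finite product, these subspaces are proper.
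\end{theorem}

The proof shows that the identities along each $V$ are the dilations of a single product formula with $\dim V$ free parameters. Hence, apart from finitely many exceptions in each compact set, every identity comes from a weighted words identity. For one parameter, no compactness is needed.

\begin{theorem}\label{th:finite}
Consider a regular class with $r=1$. Either $F$ is a finite product, in which case every dilation gives an identity, or $\cZ$ is finite.
\end{theorem}

Let us specialise this to conditions of the shape used by Schur and Andrews. A \emph{gap rule} modulo $N$ consists of two functions
$$g:(\Z/N\Z)^2\to\{1,2,\dots,\infty\},\qquad g_0:\Z/N\Z\to\{1,2,\dots,\infty\}.$$
A partition $\lambda_1+\cdots+\lambda_m$ satisfies it if
$$\lambda_i-\lambda_{i+1}\geq g(\lambda_i,\lambda_{i+1})\quad(1\leq i<m),\qquad\lambda_m\geq g_0(\lambda_m).$$
The following is a qualitative form of Theorem~\ref{th:LA} for every $g$.

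\begin{corollary}\label{cor:LA}
Let $F_l(u,q)$ be the generating function for partitions with minimal differences $g$ and with all parts at least $l$, where $u$ counts the parts. If none of $F_1,\dots,F_N$ is a finite product, then $F_l(1,q)$ is of product type for only finitely many $l$.
\end{corollary}

Inequalities behave very differently.

\begin{theorem}\label{th:undec}
From a polynomial $P\in\Z[y_1,\dots,y_k]$ one can compute a positive integer $K$ and a gap rule with the following property. Let $E(n)$ count the partitions of $n$ which satisfy the rule. If $P$ has no zero in $\Z^k$, then
\begin{equation}\label{alder}
E(Kn)\geq A(n)\quad\text{for all }n\geq0.
\end{equation}
If $P$ has a zero in $\Z^k$, then $E(Kn)<A(n)$ for infinitely many $n$.
\end{theorem}

No algorithm decides whether an integer polynomial has an integer zero~\cite{Mat}. This gives the following.

\begin{corollary}
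No algorithm decides, given $K$ and a gap rule, whether \eqref{alder} holds. In particular, the first counterexample is not bounded by any computable function of $K$ and the rule.
\end{corollary}

Let us make the limits of these results clear. Theorem~\ref{th:rigid} requires every part to carry a parameter, and it does not cover the unbounded multiplicities of overpartitions. We do not prove that the exponents of an isolated identity are periodic, nor that finitely many subspaces suffice on the whole of $\Omega$ when $r\geq2$. The rules in Theorem~\ref{th:undec} use the value $\infty$, so they forbid some residues from being adjacent. We do not settle whether identities, as opposed to inequalities, are decidable.

Besides Theorem~\ref{th:LA}, the closest earlier results that we know are the classifications of modular Nahm sums of rank one by Zagier~\cite{Zagier} and of rank two by Hakimoglu-Brown~\cite{HB}. They give explicit lists, for series of a special shape. Theorem~\ref{th:rigid} builds on Boyd's version of Kronecker's theorem~\cite{Boyd}, and Lemma~\ref{lem:extremal} below is related to Garoufalidis' theorem on the degrees of $q$-holonomic sequences~\cite{Gar}. The statement of Theorem~\ref{th:families} is modelled on Laurent's theorem on subvarieties of tori~\cite{Laurent}. Hilbert's tenth problem has been used before to show that inequalities are undecidable, for rational series in several variables~\cite{SS} and for graph densities~\cite{HN}. The difficulty in Theorem~\ref{th:undec} is that only one variable $n$ is available.

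In Section~2 we assume Theorem~\ref{th:rigid} and derive Theorems~\ref{th:families} and~\ref{th:finite} and Corollary~\ref{cor:LA}. Section~3 contains the proof of Theorem~\ref{th:rigid}, which removes the factors of the product one slope at a time. In Section~4 we obtain Theorem~\ref{th:undec} by perturbing Theorem~\ref{th:CL}.

\section{The dilations which give identities}

Fix a regular class. The positive constants $c$ and $C$ may depend on it, and may change from line to line. We write $\D$ for the open unit disc, $\T$ for the unit circle, $|\alpha|=\alpha_1+\cdots+\alpha_r$, and
$$\log F=\sum_{\alpha,n}b_{\alpha,n}u^\alpha q^n=\sum_\alpha L_\alpha(q)u^\alpha.$$

\subsection{Preliminary estimates}
This subsection does not use Theorem~\ref{th:rigid}.

A word with $j$ non-blank letters has size at least $j(j+1)/2$. Therefore
\begin{equation}\label{support}
\alpha\neq0\quad\text{and}\quad n\geq c|\alpha|^2\qquad\text{for every monomial $u^\alpha q^n$ of $F-1$}.
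\end{equation}
In particular $|\alpha|\leq Cn$ for the monomials of $\log F$. Moreover $F$ is dominated coefficientwise by the generating function for all words,
$$\prod_{n\geq1}\Big(1+\sum_{b\text{ non-blank}}u^{\wt(b)}q^{np(b)}\Big).$$
Hence $F$ converges on $\C^r\times\D$, and for every $B$,
\begin{equation}\label{growth}
\log|F(u,q)|\leq\frac{C_B}{1-|q|}\qquad\text{if }|u_1|,\dots,|u_r|\leq B.
\end{equation}

\begin{lemma}\label{lem:rational}
There are positive integers $M$ and $p$ with the following property. If $\Delta_k(q)=(q^M;q^M)_{pk}$ and $|\alpha|\leq k$, then $\Delta_kL_\alpha$ is a polynomial of degree at most $Ck^2$.
\end{lemma}

\begin{proof}
Let $p=\max_b p(b)$. Take a deterministic automaton for the class, and choose $M$ such that $M$ blanks and $2M$ blanks have the same effect on every state. Call a word reduced if its maximal runs of blanks have length less than $2M$. Every word of the class arises uniquely from a reduced word of the class, by lengthening the runs of length at least $M$ by arbitrary multiples of $M$.

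Lengthening a run by $M$ adds $Mi$ to the size, where $i$ is the number of parts after the run. In a word of weight $\alpha$, different runs have different values of $i$, all between $1$ and $p|\alpha|$. A reduced word of weight $\alpha$ has size at most $2Mp|\alpha|^2$. So the coefficient of $u^\alpha$ in $F$ is a rational function of degree at most $2Mp|\alpha|^2$, whose denominator divides $\Delta_{|\alpha|}$.

Now $L_\alpha$ is a linear combination of products of these coefficients, with indices adding up to $\alpha$. As $\Delta_i\Delta_j$ divides $\Delta_{i+j}$, the lemma follows.
\end{proof}

Recall Carath\'eodory's inequality: if $\sum_{n\geq1}h_nt^n$ converges in $\D$ and its real part is at most $B$ on $|t|=\rho<1$, then $|h_n|\rho^n\leq2B$. The point of the next lemma is that the bound in (b) does not depend on the denominator of $s$.

\begin{lemma}\label{lem:cara}
\emph{(a)} The series $F$ is of product type if and only if it has no zero in $\D^{r+1}$. In that case $b_{\alpha,n}=O(n)$.

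\emph{(b)} A rational point $s$ of $\Omega$ lies in $\cZ$ if and only if the dilated series has no zero in $\D$. If $s\in\cZ$ and all $s_i\geq-B$, then the coefficient of $q^\nu$ in $\log F(q^s,q)$ has modulus at most $C_B(1+\nu)$, for every rational $\nu>0$.
\end{lemma}

\begin{proof}
We have $b_{\alpha,n}=\sum_{d\mid(\alpha,n)}e_{\alpha/d,n/d}/d$. By M\"obius inversion, $F$ is of product type if and only if $|b_{\alpha,n}|\leq e^{o(n)}$. In that case $\log F$ converges on $\D^{r+1}$, so $F$ has no zero there.

Conversely, suppose that $F$ has no zero in $\D^{r+1}$. For fixed $u\in\D^r$, apply Carath\'eodory's inequality on $|q|=e^{-1/n}$, using \eqref{growth}. This gives $|\sum_\alpha b_{\alpha,n}u^\alpha|\leq Cn$, and Cauchy's estimate gives $|b_{\alpha,n}|\leq Cn$.

The equivalence in (b) is proved in the same way. For the bound, apply Carath\'eodory's inequality in the variable $t$, on the circle $|t|^N=e^{-1/(1+\nu)}$. On this circle $|u_i|\leq e^{|B|}$, so \eqref{growth} applies.
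\end{proof}

\subsection{Proof of Theorem~\ref{th:families}}
Let $\Sigma$ be the additive semigroup generated by the exponents $(\alpha,n)$ of the monomials of $F-1$. By \eqref{support}, on every compact subset of $\Omega$ we have
\begin{equation}\label{comparable}
cn\leq\alpha\cdot s+n\leq Cn\qquad\text{for all }(\alpha,n)\in\Sigma.
\end{equation}

By induction on the dimension, we can cover $\cZ\cap\Gamma$ by finitely many affine subspaces $V$ such that $\cZ\cap\Gamma\cap V$ is non-empty and is not contained in a finite union of proper affine subspaces of $V$. Fix such a $V$.

Each $(\alpha,n)\in\Sigma$ defines an affine function $\nu(s)=\alpha\cdot s+n$ on $V$. Let $b_\nu$ be the sum of the $b_{\alpha',n'}$ over all $(\alpha',n')\in\Sigma$ which define the same function. By \eqref{comparable}, only finitely many elements of $\Sigma$ define a function which agrees with $\nu$ at some point of $\Gamma\cap V$. So the sum $b_\nu$ is finite. Also, by the choice of $V$, there is a point $s\in\cZ\cap\Gamma\cap V$ at which no other function takes the value $\nu(s)$. Then $b_\nu$ is a coefficient of $\log F(q^s,q)$, and Lemma~\ref{lem:cara}(b) gives
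$$|b_\nu|\leq Cn,$$
with $C$ independent of $(\alpha,n)$.

Now let $s'$ be any rational point of $V\cap\Omega$. Then
$$\log F(q^{s'},q)=\sum_\nu b_\nu q^{\nu(s')}.$$
By \eqref{comparable} at $s'$, this series converges for $|q|<1$. Hence $s'\in\cZ$. The $b_\nu$ do not depend on $s'$, so M\"obius inversion gives one convergent product $\prod_\nu(1-q^{\nu(s')})^{-e_\nu}$ which is valid throughout $V\cap\Omega$.

Finally, if $V=\R^r$, then $b_{\alpha,n}=b_\nu=O(n)$. So $F$ is of product type, and it is a finite product by Theorem~\ref{th:rigid}. \qed

\subsection{Proof of Theorem~\ref{th:finite}}
Every dilation of a finite product has bounded exponents. Suppose then that $r=1$ and that $F$ is not a finite product. By Theorem~\ref{th:rigid} and Lemma~\ref{lem:cara},
\begin{equation}\label{zero}
F(u_0,q_0)=0\qquad\text{for some }(u_0,q_0)\in\D^2.
\end{equation}
We have $\Omega=(-\rho,\infty)$, where $\rho$ is the smallest ratio $n/k$ over the monomials $u^kq^n$ of $F-1$. By Theorem~\ref{th:families}, $\cZ$ has finitely many points in each compact subinterval. It remains to treat the two ends of $\Omega$.

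\begin{lemma}
The set $\cZ$ is bounded above.
\end{lemma}

\begin{proof}
We first construct a multiple $W_k$ of $\Delta_k$ which is bounded on $\T$ and is not small at $q_0$. Let $d=\deg\Delta_k$, so that $d=O(k^2)$, and let $\theta=1-d^{-2}$. Let $W_k(q)$ be the product of $\Delta_k(q)$ and the Taylor polynomial of degree $d^4$ of $1/\Delta_k(\theta q)$. All the zeros of $\Delta_k$ lie on $\T$. Hence for $|q|\leq1$,
$$\Big|W_k(q)-\frac{\Delta_k(q)}{\Delta_k(\theta q)}\Big|\leq2^d\sum_{n>d^4}(n+1)^d\theta^n,$$
and the right-hand side tends to $0$ as $k\to\infty$. For $w\in\T$ we have $|1-\theta w|\geq\theta|1-w|$, so the quotient has modulus at most $\theta^{-d}$ on $\T$. At $q_0$ it equals $(1+O(d^{-2}))^d$. Thus for large $k$,
$$\deg W_k=O(k^8),\qquad|W_k|\leq2\text{ on }\T,\qquad|W_k(q_0)|\geq\tfrac12.$$

Suppose that $s\in\cZ$ is large, and let $\frac12s^{1/9}\leq k\leq s^{1/9}$. Consider
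\begin{equation}\label{blocks}
W_k(q)\log F(q^s,q)=\sum_{j\geq1}q^{js}\,W_k(q)L_j(q).
\end{equation}
By Lemma~\ref{lem:rational}, $W_kL_j$ is a polynomial of degree less than $s$ for all $j\leq k$. So the terms of \eqref{blocks} with exponent in $[ks,(k+1)s)$ are exactly those of $q^{ks}W_kL_k$. The polynomial $W_k$ has at most $s$ coefficients, each of modulus at most $2$. By Lemma~\ref{lem:cara}(b), the coefficients of $W_kL_k$ are therefore $O(s^3)$. Evaluating at $q_0$ gives
\begin{equation}\label{upper}
|L_k(q_0)|\leq Cs^3.
\end{equation}

On the other hand, let $z_1,\dots,z_J$ be the zeros of smallest modulus of the entire function $F(\cdot,q_0)$, with multiplicities $m_1,\dots,m_J$. Their modulus $\eta$ is less than $1$, by \eqref{zero}. We have
$$k\eta^kL_k(q_0)=-\sum_{j=1}^Jm_j(\eta/z_j)^k+o(1).$$
The Vandermonde matrix of the numbers $\eta/z_j$ is invertible. So among any $J$ consecutive values of $k$, there is one for which the sum has modulus at least $c$. For large $s$ this contradicts \eqref{upper}.
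\end{proof}

\begin{lemma}
The set $\cZ$ does not accumulate at $-\rho$.
\end{lemma}

\begin{proof}
Write $\rho=a/d$ and $H(v,y)=F(vy^{-a},y^d)$. This is a power series in $v$ and $y$, convergent on $\C\times\D$, and $f(v)=H(v,0)$ is a polynomial with $f(0)=1$. Suppose that $s_j\in\cZ$ and that $\epsilon_j=d(s_j+\rho)$ tends to $0$. Then
\begin{equation}\label{curve}
H(e^{-\epsilon_j\tau},e^{-\tau})\neq0\qquad\text{for }\operatorname{Re}\tau>0.
\end{equation}
Divide $H$ by factors $v-\omega$ with $\omega\in\T$ as often as possible. This process stops, since these factors also divide $f$. The quotient $H_1$ still satisfies \eqref{curve}, and $H_1(\omega,\cdot)$ is not identically zero for any $\omega\in\T$.

We apply Hurwitz's theorem twice. Replacing $\tau$ by $\tau/\epsilon_j$ shows that $H_1(\cdot,0)$ has no zero in $\D$. Next, given $\omega\in\T$, choose integers $m_j$ with $e^{-2\pi i\epsilon_jm_j}\to\omega$. Replacing $\tau$ by $\tau+2\pi im_j$ shows that $H_1(\omega,\cdot)$ has no zero in $\D\setminus\{0\}$.

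By the argument principle, the number of zeros of $H_1(\omega,\cdot)$ in $|y|<1/2$ does not depend on $\omega\in\T$. It is $0$ when $f(\omega)\neq0$. So $H_1$ has no zero on $\T\times\D$. Consequently, the number of zeros of $H_1(\cdot,y)$ in $\D$ does not depend on $y\in\D$, and it is $0$ for $y=0$. Thus $H$ has no zero in $\D^2$. Since $F(u,y^d)=H(uy^a,y)$, this contradicts \eqref{zero}.
\end{proof}

The two lemmas finish the proof of Theorem~\ref{th:finite}.

\subsection{Proof of Corollary~\ref{cor:LA}}
Adding $N$ to every part preserves the difference conditions. Hence $F_{l+jN}(1,q)=F_l(q^{jN},q)$, and it suffices to apply Theorem~\ref{th:finite} to $F_1,\dots,F_N$. \qed

\section{Proof of Theorem~\ref{th:rigid}}

Call $n/|\alpha|$ the \emph{slope} of the monomial $u^\alpha q^n$. We shall write $F$ as a product of polynomials, one for each slope. The automaton is used to bound their degrees, and we begin with this step.

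\subsection{The extremal partitions}
Put $\deg\lambda=|\wt(\lambda)|$. For $R>0$, a word of the class is \emph{$R$-extremal} if it minimises the quantity $|\lambda|-R\deg\lambda$, which we call its energy. The empty word has energy $0$. So by \eqref{support}, $R$-extremal words exist and have degree $O(R)$.

\begin{lemma}\label{lem:extremal}
The degrees of two $R$-extremal words differ by at most a constant independent of $R$.
\end{lemma}

\begin{proof}
We regard words as paths in a deterministic automaton with $Q$ states. For a path $\xi$, let $\ell(\xi)$ be its length and $p(\xi)$ its number of parts. Then
\begin{equation}\label{concat}
|\xi\xi'|=|\xi|+|\xi'|+\ell(\xi)p(\xi').
\end{equation}

We first reduce to finitely many shapes. Write an $R$-extremal word as
\begin{equation}\label{shape}
\xi_0\gamma_1^{n_1}\xi_1\cdots\gamma_J^{n_J}\xi_J,
\end{equation}
where the $\gamma_i$ are closed paths of length between $1$ and $Q$. Start with $J=0$, and apply the following two operations for as long as possible.

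If some $\xi_i$ has length at least $Q$, it contains such a closed path, and we make this path a new block.

If the same closed path $\gamma$ occurs in two blocks, then the word contains a factor $\gamma^j\sigma\gamma^{n-j}$. Changing $j$ keeps the word in the class and preserves its degree. By \eqref{concat}, the size is an affine function of $j$. So we can replace $j$ by $0$ or by $n$ without increasing the size, and this merges the two blocks.

The first operation decreases $\sum\ell(\xi_i)$. The second preserves this sum and decreases $J$. Hence the process stops, and at that point $J$ and all the $\ell(\xi_i)$ are bounded. We have obtained an $R$-extremal word of the same degree, whose paths $\xi_i$ and $\gamma_i$ come from a finite list.

Fix these paths. The word \eqref{shape} belongs to the class for all $\mathbf n=(n_1,\dots,n_J)\in\N^J$. Its degree is $\mathbf d\cdot\mathbf n+O(1)$, where $d_i=\deg\gamma_i$. By \eqref{concat}, its size is $\frac12\mathbf n\cdot X\mathbf n$ plus an affine function of $\mathbf n$, for a symmetric matrix $X$.

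Suppose that $\mathbf n$ gives an $R$-extremal word. If $\gamma_i$ consists of blanks then $n_i=0$, since removing a copy of it would lower the energy. For the other indices $d_i\geq1$. Thus $\mathbf n=O(R)$. Discard the indices with $n_i=0$, and restrict $X$ and $\mathbf d$ accordingly. Changing a remaining $n_i$ by $\pm1$ cannot lower the energy, so
$$X\mathbf n=R\,\mathbf d+O(1).$$
If $\mathbf d$ is not in the image of $X$, this forces $R=O(1)$. Otherwise write $\mathbf d=X\mathbf y$ and $\kappa=\mathbf y\cdot\mathbf d$. Then $\mathbf d\cdot\mathbf n=\mathbf y\cdot X\mathbf n=\kappa R+O(1)$. So for large $R$, the word has
$$\text{degree }\kappa R+O(1)\qquad\text{and}\qquad\text{energy }-\tfrac12\kappa R^2+O(R).$$
Only finitely many values of $\kappa$ can occur. Two $R$-extremal words have the same energy, so for large $R$ they have the same $\kappa$, and their degrees differ by $O(1)$. For bounded $R$, the degrees themselves are bounded.
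\end{proof}

\subsection{The induction}
We use the following theorem of Boyd~\cite{Boyd}. Suppose that $f\in\Z[v_1,\dots,v_r]$ is non-zero and that $\log|f|$ has mean value $0$ on $\T^r$. Then, up to a sign and a monomial, $f$ is a product of factors $\Phi_m(v^\beta)$, where $\Phi_m$ is a cyclotomic polynomial and $\beta\in\Z^r\setminus\{0\}$.

Let $\mathcal G$ be the set of series $G\in\Z[[u,q]]$ with the following three properties:
\begin{itemize}
\item every monomial $u^\alpha q^n$ of $G-1$ has $\alpha\neq0$ and $n\geq1$;
\item $G$ converges on $\C^r\times\D$;
\item the coefficient of $u^\alpha q^n$ in $\log G$ is $O(n)$.
\end{itemize}

\begin{lemma}\label{lem:peel}
Let $G\in\mathcal G$ with $G\neq1$. The monomials of $G-1$ have a smallest slope $\rho$. The constant term and the terms of slope $\rho$ add up to $f(uq^\rho)$, where $f(v)$ is, up to a sign, a product of finitely many factors $\Phi_m(v^\beta)$ with $\beta\in\N^r\setminus\{0\}$. Moreover $G/f(uq^\rho)$ belongs to $\mathcal G$, and all its slopes are larger than $\rho$.
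\end{lemma}

\begin{proof}
A non-zero coefficient of $G$ has modulus at least $1$. Cauchy's estimate on $|u_i|=B$, $|q|=1/2$ therefore gives $B^{|\alpha|}\leq C_B2^n$ for every monomial of $G$. As $B$ is arbitrary, only finitely many monomials have slope below a given bound. So $\rho$ exists and $f$ is a polynomial.

Write $\rho=a/d$ and $H(v,y)=G(vy^{-a},y^d)$. This is a power series in $v$ and $y$, convergent on $\C^r\times\D$, with $H(v,0)=f(v)$. The monomials of $\log G$ also have slope at least $\rho$. Hence $\log H$ is a power series, and its coefficient of $v^\alpha y^j$ is $O(|\alpha|+j)$. It converges on $\D^{r+1}$, so
\begin{equation}\label{Hzerofree}
H\text{ has no zero in }\D^{r+1}.
\end{equation}

In particular $f$ has no zero in $\D^r$. Since $f(0)=1$, Jensen's formula for $z\mapsto f(z\omega)$, with $\omega\in\T^r$, shows that $\log|f|$ has mean value $0$ on $\T^r$. So Boyd's theorem applies. If some $\beta$ had entries of both signs, then $\Phi_m(v^\beta)$ would vanish somewhere in $\D^r$. Replacing $\beta$ by $-\beta$ where necessary, we find that $f$ has the stated form.

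The main point is that $f$ divides $H$. Let $\omega\in\T^r$, and suppose that $f(z\omega)$ has a zero of order $l\geq1$ at $z=1$. For small $y$, the function $z\mapsto H(z\omega,y)$ has $l$ zeros $z_1(y),\dots,z_l(y)$ near $1$. By \eqref{Hzerofree}, they all have modulus at least $1$. The function $\sum_i1/z_i(y)$ is holomorphic near $0$, has modulus at most $l$, and equals $l$ at $y=0$. By the maximum principle it is constant, and this forces $z_i(y)=1$ for all $i$. So $H(z\omega,y)$ vanishes to order at least $l$ at $z=1$ for small $y$, and hence for all $y\in\D$.

Over $\C$, the polynomial $f$ is a product of irreducible factors $1-\zeta v^\beta$, where $\zeta$ is a root of unity and the entries of $\beta$ are coprime. Let one of them have multiplicity $l$, and put $\partial=\sum v_i\,\partial/\partial v_i$. We have just seen that $H,\partial H,\dots,\partial^{l-1}H$ vanish when $\zeta v^\beta=1$ and $v\in\T^r$. After a monomial change of coordinates, this set is the torus $\T^{r-1}$ inside a dense open subset $(\C^*)^{r-1}$ of the hypersurface $\zeta v^\beta=1$. So these functions vanish on the whole hypersurface. Since $\partial$ is transverse to it, $(1-\zeta v^\beta)^l$ divides $H$.

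Thus $H/f$ is holomorphic on $\C^r\times\D$, and it equals $1$ at $y=0$. It follows that $G/f(uq^\rho)$ converges on $\C^r\times\D$ and has only slopes larger than $\rho$. Its coefficients are integers because $f(0)=1$. Finally, $\log f$ has bounded coefficients, so the quotient belongs to $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $F$ be of product type. By Lemma~\ref{lem:cara}(a), $F\in\mathcal G$. Applying Lemma~\ref{lem:peel} repeatedly gives a finite or infinite sequence of slopes $\rho_1<\rho_2<\cdots$ and of polynomials $f_1,f_2,\dots$ such that
\begin{equation}\label{partial}
F=f_1(uq^{\rho_1})\cdots f_{j-1}(uq^{\rho_{j-1}})\,G_j.
\end{equation}
Here $G_j$ is the sum of $f_j(uq^{\rho_j})$ and of terms of slope larger than $\rho_j$.

On both sides of \eqref{partial}, keep only the terms $u^\alpha q^n$ which minimise $n-\rho_j|\alpha|$. On the left we obtain the generating function for the $\rho_j$-extremal words. On the right, each $f_i$ with $i<j$ contributes its homogeneous part of highest degree, and $G_j$ contributes $f_j(uq^{\rho_j})$. So the largest and the smallest degree of a $\rho_j$-extremal word differ by exactly $\deg f_j$. By Lemma~\ref{lem:extremal}, the degrees of the $f_j$ are bounded.

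This has two consequences. First, the $\rho_j$ have bounded denominators. They therefore tend to infinity if there are infinitely many of them, and
$$F=\prod_jf_j(uq^{\rho_j}).$$
Secondly, only finitely many different polynomials occur among the $f_j$, and each is a product of finitely many factors $(1-v^\alpha)^{\pm1}$. By the uniqueness of \eqref{euler}, the exponent $e_{\alpha,n}$ comes only from the polynomial with $\rho_j=n/|\alpha|$. Hence the $e_{\alpha,n}$ are bounded, and they vanish for all but finitely many $\alpha$.

For each $\alpha$, M\"obius inversion gives
$$\sum_ne_{\alpha,n}q^n=\sum_{d\mid\alpha}\frac{\mu(d)}{d}L_{\alpha/d}(q^d),$$
which is a rational function by Lemma~\ref{lem:rational}. A bounded sequence of integers which satisfies a linear recurrence is eventually periodic. So $F$ is a product of finitely many factors $(u^\alpha q^b;q^M)_\infty^{\pm1}$ and $(1-u^\alpha q^b)^{\pm1}$. Each factor of the second kind is a quotient of two factors of the first kind.
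\end{proof}

\section{Proof of Theorem~\ref{th:undec}}

We first encode the zeros of $P$ in the signs of a sequence $v(n)$. We then add this sequence to $A(n)$ by deleting and duplicating sequences of colours in Theorem~\ref{th:CL}. Finally we replace the colours by residues. In this section, the constants may depend on $P$.

\subsection{From equations to signs}
We may assume that $k\geq1$. Let $h=k+1$ and $T(x)=x(x+1)/2$. For integers $x_1\geq\cdots\geq x_h\geq0$, define
\begin{align*}
\Theta(x)&=1+x_1+5T(x_1)+T(x_2)+\cdots+T(x_h),\\
\kappa(x)&=(h-1)x_1-x_2-\cdots-x_h,\\
U(x)&=P(x_1-x_2^3,\dots,x_k-x_h^3)^2-1,
\end{align*}
and let
$$v(n)=\sum_{\Theta(x)=n}U(x)\,2^{\kappa(x)}.$$
The factor $2^{\kappa(x)}$ makes one chosen term of this sum outweigh all the others.

\begin{lemma}\label{lem:signs}
If $P$ has no zero in $\Z^k$, then $v(n)\geq0$ for all $n$. Otherwise $v(n)\leq-n^2$ for infinitely many $n$.
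\end{lemma}

\begin{proof}
In the first case $U(x)\geq0$ for all $x$. Suppose now that $P(y)=0$. For a large integer $X$, put $x_h=X$ and $x_j=x_{j+1}^3+y_j$ for $j<h$. Let $n=\Theta(x)$. Then $U(x)=-1$, $\kappa(x)\geq X$ and $n\leq X^C$. We claim that
\begin{equation}\label{dominance}
\kappa(x')\leq\kappa(x)-X\qquad\text{if }\Theta(x')=n\text{ and }x'\neq x.
\end{equation}

Let $i$ be the first index with $x'_i\neq x_i$. Increasing $x_i$ adds more than $x_i$ to $\Theta$, whereas $\sum_{j>i}T(x_j)=O(x_i^{2/3})$. Hence $x_i'<x_i$. Put $z=\sum_{j>i}x_j'$. Then
$$T(z)\geq\sum_{j>i}T(x'_j)\geq T(x_i)-T(x'_i)\geq x_i.$$
So $i<h$ and $z\geq\sqrt{x_i}$.

If $i=1$, we get $\kappa(x)-\kappa(x')\geq z-O(x_1^{1/3})$ directly. If $i>1$, put $\sigma=x_i'+z$. As the $x'_j$ are non-increasing, $x_i'\geq\sigma/h$, and so
$$T(\sigma)=T(x_i')+T(z)+x_i'z\geq T(x_i)+\sigma z/h.$$
Since $T(\sigma)-T(x_i)\leq\sigma(\sigma-x_i)$, it follows that $\sigma-x_i\geq z/h$. In both cases,
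$$\kappa(x)-\kappa(x')\geq\sqrt{x_i}/h-O(x_i^{1/3}).$$
As $x_i\geq X^3/2$, this proves \eqref{dominance} for large $X$.

The number of $x'$ with $\Theta(x')=n$ is at most $X^C$, and so is each $|U(x')|$. Therefore $v(n)\leq-2^{\kappa(x)}(1-X^C2^{-X})\leq-n^2$ for large $X$.
\end{proof}

\subsection{The weighted words}
Let $L$ be a large multiple of $3$. Apply Theorem~\ref{th:CL} to $S=\{1\leq a\leq L:3\nmid a\}$, with the dilation $q\to q^L$, $u_a\to q^a$. The product becomes $\sum A(n)q^n$. Let $a(c)$ be the sum of the elements of a colour $c$. The dilated partitions $\mu_1+\cdots+\mu_m$ with a given word of colours $\mathbf c=c_1\cdots c_m$ are described by
\begin{equation}\label{cone}
\mu_i\equiv a(c_i)\pmod L,\qquad\mu_i-\mu_{i+1}\geq\gamma(c_i,c_{i+1}),\qquad\mu_m\geq a(c_m),
\end{equation}
where $\gamma(c,c')=L(|c'|+\delta(c,c'))+a(c)-a(c')\geq1$. Their generating function is
\begin{equation}\label{conegf}
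Y(\mathbf c)=\frac{q^{\omega(\mathbf c)}}{(q^L;q^L)_m},\qquad
\omega(\mathbf c)=\sum_{i=1}^ma(c_i)+L\sum_{i=1}^{m-1}i\big(|c_{i+1}|+\delta(c_i,c_{i+1})\big).
\end{equation}

\begin{lemma}\label{lem:words}
One can compute $L$ and two disjoint regular languages $\mathcal W_+$ and $\mathcal W_-$ of non-empty words of colours such that
$$\sum_{\mathbf c\in\mathcal W_+}Y(\mathbf c)-\sum_{\mathbf c\in\mathcal W_-}Y(\mathbf c)=\sum_nv(n)q^{Ln}.$$
\end{lemma}

\begin{proof}
Put $n_j=x_j-x_{j+1}$, with $x_{h+1}=0$. Then $\kappa(x)=\sum_j(h-j)n_j$. As $U$ has integer coefficients, we can write
$$U(x)=\sum_{t\in I}\sigma_t\prod_{j=1}^h\binom{n_j}{k_{t,j}},$$
where $I$ is a finite set, $\sigma_t=\pm1$, and terms may be repeated.

We use two kinds of symbols. A \emph{head} is a pair $(t,\eta)$ with $t\in I$ and $\eta\in\{0,1\}$. A \emph{body} is a tuple $(j,\epsilon,\chi,l,\eta)$ with
$$1\leq j\leq h,\qquad\epsilon,\chi,\eta\in\{0,1\},\qquad1\leq l\leq2^{h-j}.$$
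We identify the symbols with distinct colours $c$ such that $1\in c$ and $a(c)=(1+\eta)L$, with $|c|=5$ for a head and $|c|=4+j+\epsilon$ for a body. This is possible for large $L$, because the number of colours containing $1$, with a given cardinality $d\geq5$ and with sum $(1+\eta)L$, tends to infinity with $L$. Indeed, the other $d-1$ elements can be chosen near $(1+\eta)L/(d-1)$, in any classes $\pm1$ modulo $3$ whose sum is $-1$.

Consider the words made of a head $(t,\eta)$ followed by bodies, subject to three conditions: all the bodies have the same $\eta$ as the head; their indices $j$ are non-increasing; and for each $j$, exactly $k_{t,j}$ bodies of index $j$ have $\chi=1$. Give such a word the sign $\sigma_t(-1)^{\eta+\sum\epsilon_i}$, where $\epsilon_i$ belongs to the $i$th body. Let $\mathcal W_\pm$ be the set of these words with sign $\pm$. A finite automaton can check the three conditions and compute the sign.

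Suppose that there are $n_j$ bodies of index $j$. Then the word has length $m=x_1+1$, and the index of its $i$th body is the number of $j$ with $x_j\geq i$. Every $\delta$ in \eqref{conegf} vanishes, since all the colours contain $1$. Therefore
$$\omega(\mathbf c)=L\Big(\Theta(x)+\sum_{i=1}^{m-1}i\epsilon_i+m\eta\Big).$$
The signed sum over $\epsilon_1,\dots,\epsilon_{m-1},\eta$ produces the factor $(q^L;q^L)_m$, which cancels the denominator of $Y(\mathbf c)$. The choices of the entries $l$ contribute $2^{\kappa(x)}$. The choices of $t$ and of the entries $\chi$ contribute $U(x)$. Summing over $x$ gives the result.
\end{proof}

Give a word $\mathbf c$ the multiplicity $M(\mathbf c)=2$ if it lies in $\mathcal W_+$, $M(\mathbf c)=0$ if it lies in $\mathcal W_-$, and $M(\mathbf c)=1$ otherwise. Theorem~\ref{th:CL} and Lemma~\ref{lem:words} give
\begin{equation}\label{perturbed}
\sum_{\mathbf c}M(\mathbf c)Y(\mathbf c)=\sum_nA(n)q^n+\sum_nv(n)q^{Ln}.
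\end{equation}

\subsection{Removing the colours}
We can construct a finite directed graph without loops, with vertices labelled by colours and with sets of initial and final vertices, in which exactly $M(c_1\cdots c_m)$ paths from an initial to a final vertex have labels $c_m,\dots,c_1$. To do so, take deterministic automata for the reversals of the languages $\{M\geq1\}$ and $\{M=2\}$. Use as vertices the pairs formed by a transition and the parity of its position in the word.

The encoding below only sees paths with at least two vertices. So for each word consisting of one colour $c$, we add $M(c)$ new components. Each has a single edge, from an initial vertex with a new label $\varnothing$ to a final vertex with label $c$. We put $a(\varnothing)=0$ and $\gamma(c,\varnothing)=a(c)$ in \eqref{cone}. In \eqref{perturbed}, this replaces $q^{a(c)}/(q^L;q^L)_1$ by $q^{a(c)}/(q^L;q^L)_2$.

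Let $E^*(n)$ count the pairs formed by a path with at least two vertices, from an initial to a final vertex, and a solution of \eqref{cone} for its labels with $\sum\mu_i=n$. For $n\geq1$ we obtain
\begin{equation}\label{Estar}
E^*(n)=A(n)+v(n/L)+R(n),\qquad0\leq R(n)\leq Cn,
\end{equation}
where $v(n/L)=0$ if $L\nmid n$.

\begin{lemma}\label{lem:encode}
One can compute $K$ and a gap rule modulo $KL$ such that $E(Kn)=E^*(n)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Assign distinct powers of $3$, denoted by $\varphi(e)$, to the edges $e$. Put $\varphi(*)=0$ for an extra symbol $*$, and choose $K>4\max\varphi$. A \emph{link} is a triple $\pi=(e,w,e')$ such that:
\begin{itemize}
\item $w$ is a vertex;
\item $e$ is an edge entering $w$, or else $e=*$ and $w$ is initial;
\item $e'$ is an edge leaving $w$, or else $e'=*$ and $w$ is final;
\item $e$ and $e'$ are not both $*$.
\end{itemize}
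Let $c(\pi)$ be the label of $w$, and let $o(\pi)=\varphi(e')-\varphi(e)$. As the graph has no loops, $e\neq e'$. By the uniqueness of balanced ternary expansions, $o(\pi)$ determines $\pi$. Since $|o(\pi)|<K/4$, the residue classes
$$Ka(c(\pi))+o(\pi)\pmod{KL}$$
are distinct. We identify each link with its class.

For links $\pi'=(e,w',e')$ and $\pi=(e',w,e'')$ which share an edge $e'\neq*$, put
$$g(\pi,\pi')=K\gamma(c(\pi),c(\pi'))+o(\pi)-o(\pi').$$
For a link $\pi=(*,w,e')$, put $g_0(\pi)=Ka(c(\pi))+\varphi(e')$. These numbers are positive. All other values of $g$ and $g_0$ are $\infty$.

Read a non-empty partition satisfying this rule from its smallest part upwards. Its residues are the links along a path which starts at an initial vertex. Its parts are $K\mu_i+o(\pi_i)$, where the $\mu_i$ form an arbitrary solution of \eqref{cone}. The numbers $o(\pi_i)$ telescope, so the size of the partition is
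$$K\sum_i\mu_i+\varphi(e'),$$
where $e'$ is the last entry of the link of the largest part. This is a multiple of $K$ exactly when $e'=*$. Hence the partitions of $Kn$ correspond bijectively to the pairs counted by $E^*(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Take $K$ and the rule of Lemma~\ref{lem:encode}. We have $E(0)=A(0)=1$, and by \eqref{Estar},
$$E(Kn)-A(n)=v(n/L)+R(n)\qquad(n\geq1).$$
If $P$ has no integer zero, the right-hand side is non-negative by Lemma~\ref{lem:signs}. If $P$ has an integer zero, the same lemma shows that it is at most $-(n/L)^2+Cn$ for infinitely many $n$, so it is negative infinitely often.
\end{proof}

\end{document}
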